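\documentclass[prd,aps,secnumarabic,floatfix]{revtex4-1}
\usepackage{amsmath,slashed}
\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\la{\lambda}\def\ka{\kappa}
\def\K{{\cal K}}\def\Li{{\rm Li}}\def\ueV{\,\mu{\rm eV}}\def\meV{\,{\rm meV}}
\def\fp{\mathop{\rm f.p.}}
\begin{document}

\title{Electron loops in the recoil and binding corrections to the muonic hydrogen Lamb shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the point-proton theory of the muonic hydrogen Lamb shift in two ways. First, we find the exact mass dependence of the electron vacuum polarization correction to the order $\al^5$ recoil potential, so far known to first order in the muon to proton mass ratio. This changes its contribution from $0.18\ueV$ to $0.101\ueV$. Second, we calculate the electron vacuum polarization correction to the one-loop radiative shift through order $\al^2(Z\al)^5$ in closed form. The expansion contains a term of half-integer order $\al^{13/2}$, which we obtain for arbitrary masses. It contributes $+0.113\ueV$, and the order $\al^7$ terms contribute $-0.126\ueV$. With the other known corrections the Lamb shift is $206.0344(3)\meV$, the error being mainly hadronic. The extracted proton radius is unchanged at its present accuracy.
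\end{abstract}
\maketitle

\section{Introduction}

Laser spectroscopy of two $2S$--$2P$ lines of muonic hydrogen \cite{exp} gives the Lamb shift $E_L=E(2P_{1/2})-E(2S_{1/2})=202.3706(23)\meV$. To turn this into a proton radius $r_p$ one needs $E_{QED}$, the part of $E_L$ that does not involve proton structure. Repko and Dicus \cite{RD} obtained $205.980\meV$ from a two-body potential that is exact in the masses through order $\al^5$, with electron vacuum polarization (eVP) inserted in the terms up to order $\al^4$. The current reference value, from Pachucki {\it et al.} \cite{RMP}, is $206.0344(3)\meV$. Most of the difference lies in the $\al(Z\al)^4$ eVP term, for which we follow \cite{RMP,JW}.

Recent work concerns the insertion of eVP in the order $\al^5$ terms. The self-energy was treated in \cite{JW} and reexamined by Ohayon and Jentschura \cite{OJ}, and other $\al^2(Z\al)^4$ terms are given in \cite{KIK}. The Salpeter recoil term was treated with logarithmic accuracy in \cite{JW}. Patk\'o\v{s}, Pa\'ntak and Pachucki \cite{PPP} have now completed it to first order in the mass ratio and find $0.18\ueV$. They leave the full mass dependence open and expect its effect to be below $0.03\ueV$. The next order, $\al^2(Z\al)^5$, is known when the loop particle and the orbiting particle are the same \cite{EGS,DMPC}. To our knowledge it has not been calculated for an electron loop in a muonic atom.

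Here we treat both problems. The exact mass dependence of the recoil term is Eq.\,(\ref{rec}), and it lowers the value of \cite{PPP} by more than $40\%$. The eVP correction to the radiative shift beyond order $\al^2(Z\al)^4$ is Eq.\,(\ref{main}).

The muon, nuclear and reduced masses are $m$, $M$ and $\mu$, and
\begin{equation}
L=\ln\frac{m}{m_e}\,,\qquad \be=\frac{m_e}{\mu Z\al}\,.
\end{equation}
Orders in $\al$ are counted at fixed $\be$. We keep $Z$ in the formulas and set $Z=1$ in the numbers. The constants are those of \cite{RMP}: $1/\al=137.035999$, $m=105.658376$ MeV, $m/M=0.1126095$, $L=5.331599$ and $\be=0.737384$.

\section{Electron vacuum polarization effects}

Inserting an electron loop in a photon line amounts to giving the photon a mass $\la=m_e\xi$ and applying $(\al/\pi)\K$, where
\begin{equation}
\K[F]=\frac13\int_4^\infty\frac{d\xi^2}{\xi^2}\Big(1+\frac{2}{\xi^2}\Big)\sqrt{1-\frac{4}{\xi^2}}\;F\,.
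\end{equation}
Using $4/\xi^2$ as the variable gives the moments in terms of Euler's beta function,
\begin{equation}\label{U}
U(s)=\K[\xi^{-2s}]=4^{-s}\,\frac{s+1}{2s+3}\,B(s,\tfrac32)=\frac1{3s}-\frac59+O(s)\,.
\end{equation}
We will need
\begin{equation}
U(\tfrac14)=\frac{5\,\Gamma^2(\frac14)}{42\sqrt\pi}\,,\qquad U(\tfrac12)=\frac{3\pi}{32}\,,\qquad \frac{U'(\frac12)}{U(\frac12)}=-4\ln2-\frac56\,.
\end{equation}
At Euclidean momentum $K\gg m_e$ the insertion reduces to the factor
\begin{equation}\label{asym}
\frac{\al}{3\pi}\Big(\ln\frac{K^2}{m_e^2}-\frac53\Big)\,.
\end{equation}

Let $H=\vec p^{\;2}/2\mu+V$, where $V=V_C+V_{VP}$ is the sum of the Coulomb and Uehling potentials. The $2S-2P$ difference of $\langle\nabla^2V_{VP}\rangle$ is $(\al/\pi)w_1$ times that of $\langle\nabla^2V_C\rangle$. The Uehling potential also multiplies $|\phi_{2S}(0)|^2$ by $1+(\al/\pi)w_2$. The known values are $w_1=0.928$ and $w_2=1.404$ \cite{RD,JW}.

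We separate contributions by momentum region in the standard way \cite{BS}. The familiar regions are hard ($m$), soft ($mZ\al\sim m_e$) and ultrasoft ($m(Z\al)^2$). The electron loop brings in one more. While a photon of mass $\la$ is in flight, the muon can have kinetic energy of order $\la$, and hence momentum of order $\sqrt{\mu m_e}$. This region first contributes at order $\al^{13/2}$ and is treated in Sec.\,\ref{rad}.

\section{Recoil terms}

\subsection{Soft and ultrasoft exchanges}

We use the generalized Coulomb gauge, Eq.\,(37) of \cite{RMP}. In it the time component of the propagator, including eVP, is instantaneous and there are no mixed components. A loop made only of such photons has no photon pole in its energy integral, so it has no soft part. Every soft contribution therefore contains a spatial photon, whose couplings supply at least one factor $1/m$ and one factor $1/M$.

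In the soft region the heavy propagators are expanded, so the masses occur only as inverse powers. A term with $N$ exchanged photons and $d$ inverse masses scales as $(Z\al)^Nm^{-d}r^{-d-1}\sim m(Z\al)^{N+d+1}$. Order $(Z\al)^5$ requires $N+d=4$, and we have seen that $d\ge2$. One-photon exchange has only even $d$, which leaves $N=d=2$. The soft operator of this order is thus $1/mM$ times an operator that depends on neither mass, with or without eVP. It is completely determined by the first order calculation of \cite{PPP}.

An ultrasoft photon couples in the dipole approximation to $\vec p/m$ and $Z\vec p/M$. Its exchange also carries the factor $1/mM$, and otherwise involves the masses only through $\mu$ in $H$.

The low- and middle-energy parts of \cite{PPP}, Eqs.\,(29), (41), (42) and (50) there, consequently hold for any masses if they are evaluated with the reduced mass Hamiltonian. The $m$ in their logarithms is the scale of dimensional regularization.

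\subsection{Hard exchanges}

The hard part is the two-photon exchange amplitude for particles at rest. With $n=(1,\vec0)$, the spin averaged forward Compton tensor of a Dirac particle is
\begin{equation}
\frac{4m\,\tau^{\mu\nu}}{k^4-4m^2k_0^2}\,,\qquad \tau^{\mu\nu}=k^2n^\mu n^\nu-k_0(k^\mu n^\nu+n^\mu k^\nu)+k_0^2\,g^{\mu\nu}\,,
\end{equation}
and $\tau^{\mu\nu}\tau_{\mu\nu}=k^4+2k_0^4$. We contract the two tensors, rotate to $k_0=iKc$ and insert a factor $K^{2v}$. Partial fractions then give
\begin{eqnarray}
E_H(v)&=&-|\phi(0)|^2(Z\al)^2\,\frac{32mM}{\pi}\int_0^\infty\!dK\,K^{2v-1}\int_{-1}^1\!\frac{dc\,\sqrt{1-c^2}\,(1+2c^4)}{(K^2+4m^2c^2)(K^2+4M^2c^2)}\nonumber\\
&=&-|\phi(0)|^2\frac{(Z\al)^2}{mM}\,g(v)\left[m^{2v}-\frac{m^2\,(M^{2v}-m^{2v})}{M^2-m^2}\right],\label{EH}
\end{eqnarray}
where
\begin{equation}
g(v)=\frac{4^v}{\sin\pi v}\left[B(v-\tfrac32,\tfrac32)+2B(v+\tfrac12,\tfrac32)\right]=\frac1v-\frac13+O(v)\,.
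\end{equation}
The integral converges for $\frac32<v<2$. Continuing to $v=0$ removes the power divergences, which are iterations of lower order potentials.

The first term in the bracket is the $M\to\infty$ limit. It holds the logarithmic infrared divergence, and it is the term that \cite{PPP} regularizes dimensionally and combines with the other regions. The second term is finite at $v=0$, so it does not depend on the regularization. By Eq.\,(\ref{asym}), eVP in either photon is included by acting on it with $1+(2\al/3\pi)(\partial_v-\ln m_e^2-\frac53)$. The result is $|\phi(0)|^2(Z\al)^2X/mM$, with
\begin{equation}\label{X}
X=\frac{2m^2}{M^2-m^2}\ln\frac Mm\left[1+\frac{2\al}{3\pi}\Big(\ln\frac{mM}{m_e^2}-2\Big)\right].
\end{equation}
The term without $\al$ is the known one in the Salpeter correction, Eq.\,(54) of \cite{RMP}. Equation (\ref{X}) is also obtained by forming the same combination of masses from the dimensionally regularized Eqs.\,(30) and (55) of \cite{PPP}.

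\subsection{Order $\al^6$ recoil correction}

It remains to go over to atomic units based on $\mu$, which affects two logarithms of \cite{PPP}. The ultrasoft $\ln(Z\al)^{-2}$, with coefficient $\frac83\langle\pi\de(\vec r)\rangle+\frac23\langle\nabla^2V_{VP}\rangle$, increases by $\ln(m/\mu)$. The soft $\ln Z\al$, with coefficient $\frac{14}3\langle\pi\de(\vec r)\rangle+\frac23\langle\nabla^2V_{VP}\rangle$, decreases by the same amount. For two spin $1/2$ particles of any mass ratio, and to first order in eVP, we obtain
\begin{eqnarray}
E_{rec}&=&\frac{\mu^3(Z\al)^5}{\pi mM}\bigg\{-\frac76\Big\langle\frac1{r^3}\Big\rangle-\frac{8}{3n^3}\ln k_0-\langle\nabla^2V_S\rangle+\Big(\frac89-\frac23\ln Z\al\Big)\langle\nabla^2V_{VP}\rangle\nonumber\\
&&+\Big[\frac{62}9-\frac23\ln Z\al-2\ln\frac m\mu-\frac{4\al}{3\pi}\Big(L^2-2L+\frac{29}9+\frac{\pi^2}6\Big)+X\Big]\langle\pi\de(\vec r)\rangle\bigg\}\,.\label{rec}
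\end{eqnarray}
The matrix elements and the Bethe logarithm $\ln k_0=\frac12n^3\langle\vec p\,(H-E)\ln|2(H-E)|\,\vec p\,\rangle$ are those of $H$. The operator $1/r^3$ means the limit of $\theta(r-\epsilon)/r^3+4\pi(\gamma+\ln\epsilon)\de(\vec r)$. The potential $V_S$, Eq.\,(65) of \cite{PPP}, has the Fourier transform $(4\al/k^2)\K[\chi]$, where
\begin{equation}\label{chi}
\chi=\frac23\,\frac{\zeta}{1+\zeta}\big[\ln b+\ln(1+\zeta)\big]+\frac{1+\zeta}{2\zeta}\ln(1+\zeta)-\frac12\,,\qquad b=\be\xi\,,\quad\zeta=\frac{k^2}{b^2}\,.
\end{equation}
With $\mu=m$ and $X=0$, Eq.\,(\ref{rec}) is Eq.\,(64) of \cite{PPP}.

The eVP shifts of $\ln k_0$ are $11.2836\,\al/\pi$ for $2S$ and $-0.0146\,\al/\pi$ for $2P$ \cite{OJ}. The matrix elements of $1/r^3$ and $\nabla^2V_S$ are calculated in Appendix \ref{appB}. The terms are collected in Table \ref{tabrec}, and their contribution to the Lamb shift is
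\begin{equation}\label{recnum}
\de E_L^{rec}=0.101\ueV\,.
\end{equation}

\begin{table}[h]
\begin{tabular}{|l|r|}\hline
$1/r^3$ & $11.12$\\
Bethe logarithm & $-30.13$\\
$\nabla^2V_S$ & $13.14$\\
$\nabla^2V_{VP}$ & $15.47$\\
$w_2\,[\frac{62}9-\frac23\ln\al-2\ln(m/\mu)]$ & $13.98$\\
$-\frac43(L^2-2L+\frac{29}9+\frac{\pi^2}6)$ & $-30.17$\\
$X$, including its product with $w_2$ & $0.48$\\ \hline
total & $-6.11$\\ \hline
\end{tabular}
\caption{The eVP part of Eq.\,(\ref{rec}) for $E(2S)-E(2P)$, in units of $\mu^3\al^6/(8\pi^2mM)=0.016522\ueV$.}\label{tabrec}
\end{table}

Of the total in Table \ref{tabrec}, $-10.80$ belongs to the term called $\de E^{(5)}$ in \cite{PPP}, where it carries the prefactor $m^2/M$ in place of $\mu^3/mM$. If we multiply this part by $(m/\mu)^3=1.377$ and omit $X$, we get $0.176\ueV$, in agreement with their $0.18\ueV$. This checks our matrix elements and shows that most of the change comes from the prefactor.

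\section{Radiative terms}\label{rad}

We now put an electron loop in the one-loop muon self-energy and muon vacuum polarization. The known $\al^2(Z\al)^4$ terms involve one Coulomb exchange at short distance. Two exchanges with momentum $q\gg\mu Z\al$ give a contact interaction, whose strength is the forward scattering amplitude at rest \cite{EGS}. Each further exchange costs a factor $\mu Z\al/q$, and the external momenta enter through the square of this factor.

For $q\sim m$ the factor is $Z\al$, and two exchanges suffice through order $\al^7$. For $q\sim\sqrt{\mu m_e}$ it is $(Z\al)^{1/2}$, and one more is needed. The latter region arises only when the loop is in the radiative photon.

\subsection{Forward amplitude with a massive radiative photon}

Set $m=1$, $p=(1,\vec0)$, $q=(0,\vec q\,)$, $P=p+q$ and $Q=\vec q^{\;2}$. We give the radiative photon the Feynman parameter $y=1-x$, the muon line of momentum $P-k$ the parameter $t$, and the muon lines of momentum $p-k$ the parameter $x-t$. The shift $k\to k+xp+tq$ leads to the denominator
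\begin{equation}
\Delta=D+zQ\,,\qquad D=x^2+y\la^2\,,\qquad z=t(1-t)\,.
\end{equation}
We write $\Delta_x$ for its value at $t=x$, and $\iint$ for $\int_0^1dx\int_0^xdt$. In the Feynman gauge and in units of $\al/4\pi$, the on-shell renormalized self-energy, the renormalized vertex and the spanning photon diagram are
\begin{subequations}
\begin{eqnarray}
\Sigma&=&\int_0^1\!dx\left[(2y\slashed P-4)\ln\frac{\Delta_x}D-4(\slashed P-1)\frac{(1+x)xy}D\right],\\
\Lambda u&=&\iint\left[2(x^2+2x-2)\Big(\frac1\Delta-\frac1D\Big)-\frac{2zQ}\Delta-2\ln\frac\Delta D+\frac{2y(1-2t)}\Delta\slashed q\right]u\,,\\
\bar u\,\Xi\,u&=&\iint(x-t)\left[\frac{n_0+n_1Q}{\Delta^2}-\frac{6y}\Delta\right],
\end{eqnarray}
\end{subequations}
with
\begin{equation}
n_0=8-12x+6x^2+2x^3\,,\qquad n_1=-4(1+x)z-2(3-x)t^2\,.
\end{equation}
The spanning photon result comes from the numerator $4(3e^2+2\vec a\cdot\vec b-\vec b^{\,2}+1)-2e(e^2+2\vec a\cdot\vec b+\vec b^{\,2}+3)$, where $e=1-k_0$, $\vec a=\vec q-\vec k$ and $\vec b=-\vec k$ before the shift.

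With $S=(\slashed P-1)^{-1}$, the amplitude is $T=\bar u[\gamma^0S\Sigma S\gamma^0+2\gamma^0S\Lambda+\Xi]u$. Since $\bar u\gamma^0S=-\bar u(2+\slashed q)/Q$,
\begin{eqnarray}
T(Q)&=&\int_0^1\!dx\left[\frac{6x-2}Q\ln\frac{\Delta_x}D-\frac{8(1+x)}{Q^2}\Big(\ln\frac{\Delta_x}D-\frac{xyQ}D\Big)\right]\nonumber\\
&&+\iint\left[\frac{8(x^2+2x-2)z}{D\Delta}+\frac8Q\ln\frac\Delta D+\frac{8z+4y(1-2t)}\Delta\right]+\bar u\,\Xi\,u\,.
\end{eqnarray}
The energy shift is $(\al/4\pi)|\phi(0)|^2\int d^3q\,(2\pi)^{-3}(4\pi Z\al/Q)^2[T(Q)-T(0)]$. The subtracted term is an iteration of the lower order potential. For an $nS$ state the shift equals $(\al/\pi)(Z\al)^5\mu^3A(\frac12,\la)/m^2n^3$, where
\begin{equation}
A(h,\la)=\frac2\pi\int_0^\infty\frac{dq}{q^{1+2h}}\,[T(Q)-T(0)]\,.
\end{equation}
This operation turns $1/\Delta$ into $-z^hD^{-h-1}/\sin\pi h$. All the other terms follow by differentiating or integrating in $D$ and $z$, so
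\begin{eqnarray}
\sin\pi h\;A(h,\la)&=&-\int_0^1\!dx\,(1+x)\left[\frac2{h+1}\Big(\frac{xy}D\Big)^{h+1}+\frac8{h+2}\Big(\frac{xy}D\Big)^{h+2}\right]\nonumber\\
&&-8\iint\Big(\frac zD\Big)^{h+1}\left[\frac{x^2+2x-2}D+\frac{h+2}{h+1}\right]\nonumber\\
&&+\iint\frac{(x-t)\,z^h}{D^{h+1}}\left[6y+\frac{h\,n_1}z-\frac{(h+1)n_0}D\right].\label{Ah}
\end{eqnarray}

\subsection{Electron loop in the radiative photon}

We need $\K[A(\frac12,m_e\xi/m)]$. At $h=\frac12$ the $t$ integrals are elementary, and
\begin{equation}
A(\tfrac12,\la)=\int_0^1\!dx\left[f_3\,D^{-3/2}+f_5\,D^{-5/2}\right].
\end{equation}
With $\theta=\arcsin\sqrt x$,
\begin{subequations}\label{f35}
\begin{eqnarray}
f_3&=&\theta\Big(\frac34-\frac{7x}8-\frac{5x^2}4\Big)-\sqrt{xy}\,\Big(\frac34+\frac{23x}{24}+\frac{17x^2}6-\frac{19x^3}6\Big)\,,\\
f_5&=&\theta\Big(\frac94-6x+\frac{21x^2}4-\frac{15x^3}8-\frac{3x^4}4\Big)-\sqrt{xy}\,\Big(\frac94-\frac{9x}2+\frac{49x^2}{20}+\frac{97x^3}{40}-\frac{16x^4}5+\frac{17x^5}{10}\Big)\,.
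\end{eqnarray}
\end{subequations}
Their small $x$ expansions contain only half-integer powers and begin with $-\frac43x^{3/2}$ and $-\frac{104}{35}x^{7/2}$.

We expand in $m_e/m$ by the Mellin transform method used for the muon anomaly in \cite{FGR}. For $\frac14<{\rm Re}\,s<1$,
\begin{equation}\label{mellin}
\tilde A(s)=\int_0^\infty\frac{d\la^2}{\la^2}\la^{2s}A(\tfrac12,\la)=\sum_{\nu=3/2,\,5/2}\frac{\Gamma(s)\Gamma(\nu-s)}{\Gamma(\nu)}\int_0^1\!dx\,\frac{f_{2\nu}}{x^{2\nu}}\Big(\frac{x^2}y\Big)^s
\end{equation}
and
\begin{equation}
\K[A]=\frac1{2\pi i}\int ds\,\tilde A(s)\,U(s)\,e^{2sL}\,.
\end{equation}
Moving the contour to the left, we meet poles at $s=\frac14,\,0,\,-\frac14,\dots$ The residue of $\tilde A$ at $s=\frac14$ is
\begin{equation}
-\frac23B(\tfrac54,\tfrac14)-\frac{52}{35}B(\tfrac94,\tfrac14)=-8\,U(\tfrac14)\,.
\end{equation}
Near the origin $\tilde A=A_0/s+A_1+O(s)$, and Appendix \ref{appA} gives
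\begin{equation}\label{A01}
A_0=\pi\Big(\frac{139}{32}-2\ln2\Big)\,,\qquad A_1=\pi\Big(-\frac{577}{160}+\frac{91}{16}\ln2-2\ln^22+\frac{\pi^2}3\Big)\,.
\end{equation}
$A_0$ is the classic $\al(Z\al)^5$ coefficient \cite{BBF}, which checks the amplitude. The first two poles give
\begin{equation}\label{Brad}
B_{rad}=\K[A]=-8\,U^2(\tfrac14)\sqrt{\frac m{m_e}}+A_0\Big(\frac23L-\frac59\Big)+\frac{A_1}3+O\Big(\sqrt{\frac{m_e}m}\Big)\,.
\end{equation}
Here and below, a coefficient $B$ stands for the $nS$ shift $(\al/\pi)^2(Z\al)^5\mu^3B/m^2n^3$. The square root is proportional to $(\be Z\al)^{-1/2}$, so the first term is of order $\al^{13/2}$.

\subsection{Coulomb Green's function correction}

In the region $q\sim\sqrt{\mu\la}$ both particles are nonrelativistic and their separation is small compared with $1/\la$. The massive photon then couples to the dipole moment $-e\mu(1/m+Z/M)\vec r$. For a photon of energy $\omega$ and velocity $\upsilon$, the angle averaged polarization sum of its electric field is $\omega^2(1-\upsilon^2/3)\de_{ij}$.

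We expand $\langle\vec r\,(H-E+\omega)^{-1}\vec r\,\rangle$ through $\omega^{-4}$. These four terms belong to lower orders. Since $[H,[H,\vec r\,]]=\vec\nabla V/\mu$, the remainder gives
\begin{equation}\label{dip}
\de E=-\Big(\frac\al\pi\Big)^2\Big(\frac1m+\frac ZM\Big)^2\K\left[\int_\la^\infty\frac{d\omega}\omega\,\upsilon\Big(1-\frac{\upsilon^2}3\Big)W(\omega)\right],\qquad W=\Big\langle\vec\nabla V_C\,\frac1{H-E+\omega}\,\vec\nabla V_C\Big\rangle\,,
\end{equation}
where $H$ is now the Coulomb Hamiltonian.

The $1/\omega$ term of $W$ also receives a contribution from atomic distances, through the operator $(\vec\nabla V_C)^2$. For the muon self-energy the dipole approximation still holds there, because the muon moves a distance much less than $1/\la$ while the photon exists. For a photon exchanged with the nucleus it does not. Equation (\ref{dip}) therefore gives the $\al^{13/2}$ term for all masses, and the following term to leading order in $m/M$.

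The large $\omega$ expansion of $W$ is of the kind introduced by Schwartz for Bethe logarithms \cite{Sch}. We derive the terms needed, in atomic units. For $2P$, $W=\langle r^{-4}\rangle/\omega+O(\omega^{-3/2})$ with $\langle r^{-4}\rangle=1/24$. For $2S$, let $R=(1-r/2)e^{-r/2}$ and $\ka^2=2(\omega-E)$. Then
\begin{equation}
2W=\int_0^\infty\!dr\,\frac Rr\,\psi\,,\qquad\Big(-\frac12\frac{d^2}{dr^2}+\frac1{r^2}-\frac1r+\frac{\ka^2}2\Big)\psi=\frac Rr\,.
\end{equation}
Split the integral at $r_0$, with $1/\ka\ll r_0\ll1$. Outside, $\psi=2R/\ka^2r$, which contributes
\begin{equation}
\frac2{\ka^2}\Big[\frac1{r_0}+2(\ln r_0+\gamma)-\frac34\Big]\,.
\end{equation}
Inside, the leading solution is $\psi_0=2[1-(1+\ka r)e^{-\ka r}]/\ka^2r$. Treating the Coulomb potential and the slope of $R$ to first order gives
\begin{equation}
\int_0^{r_0}\!dr\Big[\frac{\psi_0}r-2\psi_0+\frac{\psi_0^2}r\Big]=\frac2{\ka^2}\Big[\ka-\frac1{r_0}-2(\ln\ka r_0+\gamma-1)+2\ln2-1\Big]\,.
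\end{equation}
The dependence on $r_0$ cancels, and
\begin{equation}
8(W_{2S}-W_{2P})=4\sqrt{\frac2\omega}-\frac4\omega\Big(\ln\frac\omega2-\frac16\Big)+O(\omega^{-3/2})\,.
\end{equation}

In the variable $2\omega/\la$, the $\omega$ integral in Eq.\,(\ref{dip}) has the same weight as $\K$. The two integrals together therefore replace $\omega^{-2s}$ by $U^2(s)(2Z\al/\be)^{2s}$, and the logarithm follows by differentiating in $s$. The contribution to the $2S-2P$ coefficient is
\begin{equation}\label{Bdip}
B_{dip}=-8\,U^2(\tfrac14)\Big(1+\frac{Zm}M\Big)^2\sqrt{\frac\mu{m_e}}+\frac{9\pi^2}{128\,\be}\Big(\ln\frac{4\be}{Z\al}+\frac23\Big)\,.
\end{equation}
For $M\to\infty$ the first term reproduces the first term of Eq.\,(\ref{Brad}), which was found by an independent, covariant calculation. It is counted once, in the form given here.

\subsection{Electron loop in the Coulomb photons and the wave function}

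When the loop is in one of the two Coulomb photons we set $\la=0$ and insert Eq.\,(\ref{asym}). A factor $\ln Q$ is produced by $-\partial/\partial h$. At $\la=0$, Eq.\,(\ref{Ah}) converges for $-1<h<0$, where it is the transform of the unsubtracted $T$. Continuing to $h=\frac12$ removes the small $Q$ terms that belong to order $\al^2(Z\al)^4$. Appendix \ref{appA} gives $A(\frac12,0)=A_0$ and
\begin{equation}\label{A2}
A_2=-\partial_hA(h,0)\big|_{h=1/2}=\pi\Big(\frac{15}{32}+\frac{43}8\ln2-4\ln^22+\frac{\pi^2}6\Big)\,.
\end{equation}
Hence
\begin{equation}
B_C=2A_0\Big(\frac23L-\frac59\Big)+\frac23A_2\,.
\end{equation}

A muon loop in either Coulomb photon of the tree amplitude $-2/Q$ gives $T=-16\,\K[(Q+\xi^2)^{-1}]$. Its transform is $16\,U(1+h)/\sin\pi h$, which has the known value $5\pi/48$ at $h=\frac12$. This diagram has three photon propagators in which to insert the electron loop. Using $U'(\frac32)/U(\frac32)=\frac{17}{30}-4\ln2$, we find
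\begin{equation}
B_{\mu VP}=\frac{5\pi}{48}\Big(2L+4\ln2-\frac{67}{30}\Big)\,.
\end{equation}
Finally, the loop can be in a photon that binds the atom, which changes $|\phi(0)|^2$ and gives
\begin{equation}
B_{wf}=\Big(A_0+\frac{5\pi}{48}\Big)w_2\,.
\end{equation}

\section{Results and conclusions}

We add $B_{dip}$, the $s=0$ terms of $B_{rad}$, $B_C$, $B_{\mu VP}$ and $B_{wf}$. Beyond order $\al^2(Z\al)^4$, the eVP correction to the one-loop radiative part of the Lamb shift is
\begin{eqnarray}
\de E_L^{rad}&=&\Big(\frac\al\pi\Big)^2\frac{(Z\al)^5\mu^3}{8m^2}\bigg\{\frac{50\,\Gamma^4(\frac14)}{441\,\pi}\Big(1+\frac{Zm}M\Big)^2\sqrt{\frac\mu{m_e}}-\frac{9\pi^2}{128\,\be}\Big(\ln\frac{4\be}{Z\al}+\frac23\Big)\nonumber\\
&&-\pi\Big(\frac{427}{96}-2\ln2\Big)(2L+w_2)+\pi\Big(\frac{12041}{1440}-\frac{443}{48}\ln2+\frac{10}3\ln^22-\frac{2\pi^2}9\Big)\bigg\}\,.\label{main}
\end{eqnarray}
The first term is exact in the masses. The other three are of order $\al^7$ and have relative corrections of order $m/M$. The remainder is of order $\al^{15/2}$. For muonic hydrogen,
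\begin{equation}
\de E_L^{rad}=1.0706\times10^{-3}\,(105.24-6.28-116.07+4.31)\ueV=-0.014\ueV\,.
\end{equation}
The term in $L$, which could have been inferred from the running of the charge, is $-0.110\ueV$ by itself. It is almost cancelled by the half-integer term, so a logarithmic estimate of this order would be misleading.

Equation (\ref{main}) applies to other light muonic atoms as well. With $w_2=1.45$, $2.18$ and $2.19$, which follow from Eqs.\,(42)--(44) of \cite{JW}, it gives $-0.03\ueV$ for $\mu$D, $-1.2\ueV$ for $\mu^3{\rm He}^+$ and $-1.4\ueV$ for $\mu^4{\rm He}^+$.

Table \ref{tabsum} combines our results with the rest of the theory. Four of its entries are evaluations of published coefficients and are not new. The self-energy of a particle of mass $m_i$ with eVP contributes \cite{RMP,OJ,PPP}
\begin{equation}
-\Big(\frac\al\pi\Big)^2\frac{\al^4\mu^3}{8m_i^2}\left[3.1093\Big(\ln\frac{m_i}{\mu\al^2}+\frac56\Big)-\frac43(11.298)\right],
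\end{equation}
with the coefficients of \cite{OJ} and, for the muon, a spin-orbit term $0.05$ added in the bracket. The contact term from an electron loop in the proton's own radiative photon is regarded as part of $r_p^2$. The $\al(Z\al)^6$ entry is $77.9\,\al^7\mu^3/8\pi m^2$, from the hydrogen self-energy and vacuum polarization coefficients in \cite{CODATA}. The $\al^2(Z\al)^5$ entry without electron loops has $B=-21.55$ \cite{DMPC}.

\begin{table}[h]
\begin{tabular}{|l|r|}\hline
$E_{QED}$ of \cite{RMP} without its entries III.I and III.K & $206\,036.80$\\ \hline
muon self-energy with eVP & $-2.715$\\
proton self-energy with eVP & $-0.047$\\
$\al(Z\al)^6$ without electron loops & $0.262$\\
$\al^2(Z\al)^5$ without electron loops & $0.023$\\ \hline
recoil with eVP, Eq.\,(\ref{recnum}) & $0.101$\\
order $\al^{13/2}$, Eq.\,(\ref{main}) & $0.113$\\
order $\al^7$, Eq.\,(\ref{main}) & $-0.126$\\ \hline
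total & $206\,034.41$\\ \hline
\end{tabular}
\caption{Contributions to the point-proton Lamb shift in $\mu$eV. The three entries above the total are the results of this paper.}\label{tabsum}
\end{table}

The table is not complete at orders $\al^6$ and $\al^7$. It omits four-loop eVP, corrections to electron light-by-light scattering, the $\al^3(Z\al)^4$ terms, and the remaining relativistic and recoil corrections of order $\al^7$. Taking $1\%$ of the preceding loop order in \cite{RMP}, and a fraction $m/M$ of the $\al^7$ entries, suggests about $0.1\ueV$ for these. This is an estimate and not a bound. We keep the hadronic vacuum polarization of \cite{RMP} and its error of $0.27\ueV$; a recent evaluation \cite{HLMP} agrees with the earlier ones. Then
\begin{equation}
E_{QED}=206.03441(27)_{\rm had}(10)_{\rm QED}\meV\,.
\end{equation}

The changes to the compilation \cite{RMP} happen to cancel almost completely. With its proton structure terms, $[-5.2259\,r_p^2/{\rm fm}^2+0.0289(25)]\meV$, the radius remains $r_p=0.84060(39)$ fm. Its error is set by two-photon exchange and by experiment, and our calculation does not reduce it. What has improved is the point-proton theory: the eVP correction to the order $\al^5$ recoil term is now known for any mass ratio, and the eVP correction to the one-loop radiative shift is known to one more power of $Z\al$.

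\appendix
\section{Parameter integrals}\label{appA}

\subsection{The coefficients $A_0$ and $A_1$}

Let $\fp$ denote the finite part at $x=0$, and put $F=f_3/x^3+f_5/x^5$. Expanding Eq.\,(\ref{mellin}) about $s=0$ gives $A_0=\fp\int_0^1F\,dx$ and
\begin{equation}\label{A1def}
A_1=\fp\int_0^1\!dx\,F\ln\frac{x^2}y+(2\ln2-2)A_0-\frac23\fp\int_0^1\!dx\,\frac{f_5}{x^5}\,.
\end{equation}
Apart from beta functions, the integrals needed are
\begin{equation}
\fp\!\int_0^1\!\frac{\theta\,dx}{x^{j+1}}=-\frac\pi{2j}\quad(j\ge1)\,,\qquad\int_0^1\!\frac{\theta\,dx}x=\pi\ln2\,,\qquad\int_0^1\!\frac{\theta\,dx}x\ln\frac{x^2}y=-\pi\Big(\ln^22+\frac{\pi^2}6\Big)\,.
\end{equation}
They give $\fp\int_0^1dx\,f_5/x^5=\pi(\frac{133}{32}-\frac34\ln2)$.

Differentiation shows that $F=G'-2\theta/x$, where
\begin{equation}
G=\theta\Big(-\frac9{16x^4}+\frac2{x^3}-\frac3{x^2}+\frac{11}{4x}+\frac{15}2\Big)+\sqrt{xy}\,\Big(\frac9{16x^4}-\frac{13}{8x^3}+\frac{59}{30x^2}+\frac{141}{20x}+\frac{11x}{15}\Big)\,.
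\end{equation}
Since $G(1)=139\pi/32$, the value of $A_0$ follows. Integrating by parts,
\begin{eqnarray}
\fp\!\int_0^1\!dx\,G'\ln\frac{x^2}y&=&-2\fp\!\int_0^1\!dx\,\frac Gx-\fp\!\int_0^1\!dx\,\frac{G-G(1)}y\nonumber\\
&=&\pi\Big(\frac{3013}{192}-15\ln2\Big)-\pi\Big(\frac{2509}{320}-\frac{15}2\ln2\Big)\,.
\end{eqnarray}
The first integral in Eq.\,(\ref{A1def}) is therefore $\pi(\frac{3769}{480}-\frac{15}2\ln2+2\ln^22+\frac{\pi^2}3)$, and Eq.\,(\ref{A01}) results.

\subsection{The coefficient $A_2$}

For $\la=0$ we have $D=x^2$. In the double integrals of Eq.\,(\ref{Ah}) we integrate first over $x$, from $t$ to $1$. The lower limit gives rational multiples of $b_h=\pi h/\sin\pi h$, and the upper limit gives rational multiples of $c_h=B(h+1,h+1)$. The three lines of Eq.\,(\ref{Ah}) become
\begin{subequations}
\begin{eqnarray}
&&b_h\Big[3-\frac2h\Big]\,,\\
&&b_h\Big[\frac8h+\frac{16}{h(2h+3)}-\frac{4(2h+3)}{2h+1}\Big]+c_h\Big[\frac4{2h+1}+\frac4{(2h+3)^2}\Big]\,,\\
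&&b_h\Big[1-\frac8h+\frac{16}{2h+1}-\frac2{2h-1}\Big]+c_h\Big[4+\frac2h+\frac8{2h-1}-\frac8{2h+1}+\frac2{2h+3}\Big]\,.
\end{eqnarray}
\end{subequations}
At $h=\frac12+\epsilon$ their sum is
\begin{equation}
b_h\Big(-\frac1\epsilon+8-16\epsilon\Big)+c_h\Big(\frac4\epsilon+\frac{27}4-\frac{13}2\epsilon\Big)+O(\epsilon^2)\,,
\end{equation}
where, through second order,
\begin{equation}
b_h=\frac\pi2\Big(1+2\epsilon+\frac{\pi^2}2\epsilon^2\Big)\,,\qquad c_h=\frac\pi8\exp\Big[(1-4\ln2)\epsilon+\Big(\frac{\pi^2}6-\frac32\Big)\epsilon^2\Big]\,.
\end{equation}
The pole cancels and the sum is $A_0-A_2\epsilon+O(\epsilon^2)$, with $A_2$ as in Eq.\,(\ref{A2}).

There is a further check at $h\to0$, where the sum is $16/3h-40/9+O(h)$. This means that $T\to\frac{16}3(\frac56-\ln Q)$ at small $Q$. That is the lowest order Lamb shift potential for an excitation energy $Q/2$, iterated once with the Coulomb potential.

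\section{Recoil matrix elements}\label{appB}

We use atomic units and the perturbation $v=-e^{-br}/r$ with $b=\be\xi$, and apply $(\al/\pi)\K$ at the end. In this appendix
\begin{equation}
t=\frac1{1+b}\,,\qquad y=bt\,,\qquad\ell=\ln(1+b)\,,\qquad\eta=(1+2b^2)t^4\,.
\end{equation}

\subsection{The operator $1/r^3$}

Write the change of the $2S$ radial function as $e^{-r/2}\varphi/\sqrt2$. Since $\langle v\rangle_{2S}=-\eta/4$,
\begin{equation}
r\varphi''+(2-r)\varphi'+\varphi=\Big(\frac{\eta r}2-2e^{-br}\Big)\Big(1-\frac r2\Big)\,.
\end{equation}
Substitution shows that the solution is
\begin{equation}
\varphi=\frac tb\,e^{-br}+\eta\left[\fp\!\int_0^b\!d\sigma\Big(1+\frac1\sigma\Big)^2e^{-\sigma r}+\frac{r^2}4-3\right]+C\Big(1-\frac r2\Big)\,.
\end{equation}
Orthogonality to the unperturbed state fixes $C$ and gives
\begin{equation}
2\varphi(0)=w(b)=(3+11b+4b^2+12b^3+4b^4)t^5+4\eta\ell\,,
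\end{equation}
as in \cite{RD,JW}, so that $w_2=\K[w]$. The unperturbed value of $\langle r^{-3}\rangle_{2S}$ is $-\frac38$, and its change is
\begin{equation}
\de\langle r^{-3}\rangle_{2S}=-\frac38w+\int_0^\infty\frac{dr}r\,e^{-r}\Big(1-\frac r2\Big)\Big[\varphi-\varphi(0)\Big(1-\frac r2\Big)\Big]\,.
\end{equation}
A term $e^{-\sigma r}$ in $\varphi$ contributes $\frac34-\ln(1+\sigma)-\frac12(1+\sigma)^{-1}$ to this integral. The terms $r^2$ and $1-r/2$ contribute nothing.

For $2P$ we use $l(l+1)\langle r^{-3}\rangle=\langle V'\rangle$ and $(l+\frac12)\langle r^{-2}\rangle=\partial E/\partial l$, which hold for any central potential. They give $\de\langle r^{-3}\rangle_{2P}=\frac12\langle v'\rangle+\frac13\partial_l\langle v\rangle$. For a nodeless state, $\langle v\rangle=-n^{-2}(1+bn/2)^{-2n}$ with $n=l+1$. Combining the two states,
\begin{eqnarray}
a(b)=8\,\de\langle r^{-3}\rangle_{2S-2P}&=&-3w+\frac{2t}b(3-2t-4\ell)-\frac{t^4}3(3+4b+4y+4\ell)\nonumber\\
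&&+\eta\Big[14(b-1)-\frac2b+8\Big(\frac1b-b\Big)\ell+16\,\Li_2(-b)\Big]\,.
\end{eqnarray}
As $b\to0$ this tends to $-14$, the value required by a change of the nuclear charge.

\subsection{The operator $\nabla^2V_S$}

The Fourier transform of the $2S-2P$ density difference is $2k^2(k^2-1)/(1+k^2)^4$. Thus $-8\langle\nabla^2V_S\rangle_{2S-2P}=(4\al/\pi)\K[f]$, where
\begin{equation}
f(b)=\frac8\pi\int_0^\infty\!dk\,\frac{k^4(k^2-1)}{(1+k^2)^4}\,\chi\,.
\end{equation}
Partial fractions and $\int_0^\infty dk\,\ln(1+k^2/b^2)/(k^2+c^2)=(\pi/c)\ln(1+c/b)$ give
\begin{eqnarray}
f&=&\frac23(1-y^4)\ln b+\frac73\Big(\frac{11}6-\ln y-y-\frac{y^2}2-\frac{y^3}3\Big)+\frac{y^2(1+2y)}6-\frac12-\frac23J\,,\\
J&=&-\frac{8b^6(b^2+1)}{(b^2-1)^4}\Big(\ln y+\frac{\ln2}b\Big)+\frac{2b^4(3b^2+1)}{(b^2-1)^3}(\ln y+t)-\frac{(3b^2-1)y^2}{(b^2-1)^2}+\frac{2y^2t}{3(b^2-1)}\,.
\end{eqnarray}

\subsection{Spectral integrals}

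With $\xi=2\cosh\tau$ the integrands are even and analytic, so the trapezoidal rule converges exponentially. A step $\ln2$ gives a sum short enough to do by hand,
\begin{equation}
\K[F]\simeq\frac{2\ln2}3\sum_{j\ge1}\Big(1-\frac4{\xi_j^2}\Big)\Big(1+\frac2{\xi_j^2}\Big)F(\be\xi_j)\,,\qquad\xi_j=2^j+2^{-j}\,.
\end{equation}
The first eight values of each integrand are
\begin{equation}
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
-a&7.449&6.242&4.532&2.947&1.813&1.086&0.640&0.372\\
f&2.915&2.226&1.528&0.973&0.587&0.340&0.192&0.107
\end{array}
\end{equation}
For the rest we use $a\simeq16(1-\ln b)/b$ and $f\simeq8(1+\ln4b)/3b$. The results are $\K[a]=-9.534$ and $\K[f]=3.284$, which enter Table \ref{tabrec} as $-\frac76\K[a]$ and $4\K[f]$. The same rule reproduces $w_1=\K[1-y^4]$ and $w_2$ to better than $0.001$. An error of $0.01$ in either integral would change Eq.\,(\ref{recnum}) by less than $0.001\ueV$.

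\end{document}
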